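\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\bj}{{\bar\jmath}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title{Structure function and fractal dissipation for time-dependent solutions of an intermittent dyadic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bianchi and Morandin computed the structure function exponents of the constant solution of a forced dyadic model on a tree with repeated coefficients. We pass from this one solution to all non-negative solutions of finite energy. After a time which does not depend on the initial datum, every solution is at least as intermittent as the constant one. Under an explicit condition on the smallest coefficient, it has exactly the same exponents, at every order and every instant, and it dissipates on the same fractal set. For general bounded coefficients this universality is false: we construct a model whose constant solution obeys K41, while another solution has anomalous exponents on a residual set of times.
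\end{abstract}

\section{Introduction}

Shell models describe the turbulent energy cascade by one differential equation for each scale. The model of Katz and Pavlovi\'c~\cite{KP}, further studied in~\cite{BBFM}, has one equation for each dyadic cube, so it can also describe how the cascade is distributed in space. We refer to~\cite{CDF} for a survey.

\paragraph{RCM and its constant solution.}
Bianchi and Morandin~\cite{BM} let each node of the tree interact with its $N=2^d$ children through a fixed list of positive coefficients $(\delta_\omega)_{\omega\in\Omega}$. This is the repeated coefficients model, or RCM. They proved that under a constant forcing there is a unique constant solution $u$ of finite energy. For the physical values of the parameters, the exponents of its structure function are
\begin{equation}\label{e:BM}
\zeta_p(u)=\min\Bigl\{p;\ \frac p3+\frac p2(\ell_{3/2}-\ell_{p/2})\Bigr\},
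\qquad
\ell_s\coloneqq\frac1s\log_2\Bigl(\frac1N\sum_\omega\delta_\omega^s\Bigr).
\end{equation}
Unless all the $\delta_\omega$ are equal, these exponents lie below the K41 line $p/3$ for $p>3$, and $u$ dissipates energy on a set of dimension $\Delta<3$. Intermittent stationary solutions of other tree models have since been constructed in~\cite{AA,TCA}.

\paragraph{Time-dependent solutions.}
In~\cite{BM} it is conjectured that $u$ is an attractor, and that many of its properties are shared by solutions which are not constant. For the integer-indexed model, attraction in the energy norm is due to Cheskidov, Friedlander and Pavlovi\'c~\cite{CFP}. A statement of that kind cannot determine the exponents, because these depend only on the tail of the solution, which carries arbitrarily little energy.

Bounds on the tail for the integer-indexed model can be found in~\cite{BMR,BaM,CZ}. In particular, Barbato and Morandin~\cite{BaM} obtain the K41 upper bound at almost every time, up to a logarithm. Recently Zhang~\cite{Z} reached the critical exponent in the unforced viscous problem, for smooth data and shell ratio above $2^{3/2}$. The RCM poses a further difficulty: different orders $p$ are governed by different families of nodes, most of which carry an exponentially small fraction of the flux. We therefore need upper and lower bounds on the individual components.

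\paragraph{Fast and slow paths.}
The constant solution assigns a turnover time to each node. We call a path in the tree \emph{fast} if these times decrease geometrically along it. Our main estimate says that, along a fast path, every solution locks to a multiple of $u$ in finite time, whatever happens elsewhere in the tree. A slow path, instead, can store energy for a long time and then release it in a burst which is rougher than $u$.

\paragraph{Main results.}
We give the statements here for $d=3$ and $\alpha=5/2$, where $2^{\alpha}$ is the growth rate of the interaction coefficients. General parameters are treated in Sections~\ref{s:structure} and~\ref{s:fractal}.

\begin{thm}\label{t:main}
For every RCM there is a time $T$, depending only on the coefficients and the forcing, such that every Leray solution $v$ has the following properties.
\begin{enumerate}
\item For all $t\geq T$ and all $p>0$ we have $\zeta_p(v(t))\leq\zeta_p(u)$. Moreover $\zeta_3(v(t))=1$ for a.e.~$t\geq T$.
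\item Suppose that
\begin{equation}\label{e:quarter}
\min_\omega\delta_\omega^{3/2}>\frac14\cdot\frac1N\sum_\omega\delta_\omega^{3/2}.
\end{equation}
Then for all $t\geq T$ we have $\frac34u_j\leq v_j(t)\leq\frac54u_j$ at every node $j$, and
\[
\zeta_p(v(t))=\zeta_p(u),\qquad p>0.
\]
The anomalous dissipation of $v$ at time $t$ is a measure equivalent to that of $u$, so it has the same dimension $\Delta$.
\end{enumerate}
If~\eqref{e:quarter} fails, there is no time at which all Leray solutions are comparable to $u$.
\end{thm}

Condition~\eqref{e:quarter} holds for all three sets of coefficients that are compared with experimental data in~\cite[Figure~1]{BM}. The second part of the theorem extends to slowly varying forcing, and to coefficients which are not repeated, provided all paths are fast. It does not extend to all bounded coefficients.

\begin{thm}\label{t:counter}
There are coefficients $(d_j)_j$, taking finitely many values, whose constant solution satisfies $\zeta_p(u)=p/3$ for all $p$, and a Leray solution $v$, with $\zeta_p(v(0))=p$, such that
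\[
\zeta_p(v(t))\leq3+\frac{3p}{10},\qquad p>0,
\]
for all $t$ in a dense $G_\delta$ subset of $(1,\infty)$. Moreover, on every open bounded subinterval of $(1,\infty)$ the time-averaged exponents of order $p\geq2$ are at most $\frac{37}{10}+\frac{3p}{10}$. Both bounds are less than $p/3$ for large $p$.
\end{thm}

One case is left open. The coefficients in Theorem~\ref{t:counter} are not repeated, and for an RCM violating~\eqref{e:quarter} we do not know whether the inequality $\zeta_p(v(t))\leq\zeta_p(u)$ can be strict.

Section~\ref{s:model} fixes the notation and defines fast paths. The main estimate is proved in Section~\ref{s:reg}, and it is applied to the structure function in Section~\ref{s:structure} and to the dissipation in Section~\ref{s:fractal}. Section~\ref{s:bursts} contains the proof of Theorem~\ref{t:counter}.

\section{The model}\label{s:model}

\subsection{Abstract model}

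Let $N=2^d$ and $J=\bigcup_{n\geq0}\{1,\dots,N\}^n$. As in~\cite{BM}, a node $j$ has generation $|j|$, father $\bj$ and offspring $\mathcal O_j$, and it labels a dyadic cube $Q_j\subset[0,1]^d$. We write $j\leq k$ if $k$ lies in the subtree rooted at $j$, and then $[j,k]=\{l:j\leq l\leq k\}$ is the \emph{path} from $j$ to $k$. An infinite path is a \emph{ray}. The equations are
\begin{equation}\label{e:model}
v_j'=c_jv_\bj^2-\sum_{k\in\mathcal O_j}c_kv_jv_k,\qquad c_j=d_j2^{\alpha|j|},\qquad j\in J,
\end{equation}
with $d_\emptyset=1$ and $v_{\bar\emptyset}\equiv f>0$. Throughout the paper $\alpha>d/2$ and $\log d_j$ is bounded. By the scaling $v\mapsto\theta v(\theta\,\cdot)$ we may and do take $f=1$.

A \emph{solution} is a family of non-negative $C^1$ functions on $[0,\infty)$ satisfying~\eqref{e:model}, with $v(0)\in l^2(J)$. Every non-negative datum in $l^2(J)$ has one, also when $f=0$, by the Galerkin argument of~\cite{BBFM}, which does not depend on the form of the coefficients. Lemmas~\ref{l:cubic} and~\ref{l:universal} below show that the energy stays bounded, so these are exactly the Leray solutions of~\cite{BM}. We never need uniqueness for the initial value problem.

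Following~\cite{BM}, the exponents of the structure function of $v:J\to\R$ are defined through the wavelet characterization of Besov spaces:
\begin{equation}\label{e:zeta}
\zeta_p(v)\coloneqq\min\Bigl\{p;\ d-\frac p2d-\limsup_{n\to\infty}\frac1n\log_2\sum_{|j|=n}|v_j|^p\Bigr\}.
\end{equation}
The time-averaged exponents on an interval $I$ are obtained by replacing $|v_j|^p$ with $\int_I|v_j(t)|^pdt$.

We use two facts from~\cite[Theorems~3.1--3.3]{BM}. First, there is a positive constant family $u$ solving~\eqref{e:model} with $\log(u_j/u_\bj)$ bounded, and there is no other constant solution in $l^2(J)$. Second, in an RCM, where $(d_k)_{k\in\mathcal O_j}$ is a permutation of $(\delta_\omega)_{\omega\in\Omega}$ for each $j$, the ratio $u_j/(u_\bj\sqrt{d_j})$ is constant.

\subsection{Fluxes and turnover rates}

Define
\[
F_j\coloneqq\frac{c_ju_\bj^2u_j}{u_\emptyset},\qquad
r_j\coloneqq\frac{c_ju_\bj^2}{u_j},\qquad
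\pi_k\coloneqq\frac{F_k}{F_{\bar k}}\quad(k\neq\emptyset).
\]
Thus $F_j$ is the fraction of the flux of $u$ that enters $Q_j$, the number $1/r_j$ is the turnover time of $j$, and $u_j^2=u_\emptyset F_j/r_j$. Since $u$ is constant in time, $\sum_{k\in\mathcal O_j}\pi_k=1$. Since $\log(u_j/u_\bj)$ is bounded, so are $\log\pi_j$ and $\log(r_j/r_\bj)$, and for some $R\geq1$
\begin{equation}\label{e:R}
r_j\asymp2^{\alpha|j|}u_j,\qquad
R^{-1}\leq\frac{r_j}{(2^{2\alpha|j|}F_j)^{1/3}}\leq R.
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants. In the variables $y_j\coloneqq v_j/u_j$ the model reads
\begin{equation}\label{e:y}
y_k'=r_k\bigl(y_{\bar k}^2-y_kPy_k\bigr),\qquad
Py_k\coloneqq\sum_{l\in\mathcal O_k}\pi_ly_l,
\end{equation}
with $y_{\bar\emptyset}\equiv1$.

\begin{defi}
Let $K\geq2$. The path $[j,k]$ is \emph{$K$-fast} if
\[
\sum_{l\in[i,k]}\frac1{r_l}\leq\frac K{r_i}\qquad\text{for all }i\in[j,k].
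\]
The model is \emph{fast} if all paths are $K$-fast with the same $K$.
\end{defi}

Subpaths of a $K$-fast path are $K$-fast. The sum in the definition shrinks at least by a factor $1-1/K$ whenever $i$ moves one step forward, so on a $K$-fast path
\begin{equation}\label{e:growth}
r_k/r_j\geq K^{-1}(1-1/K)^{-(|k|-|j|)}.
\end{equation}
Conversely, if $r_l/r_i\geq c\lambda^{|l|-|i|}$ for all $i\leq l$ on a path, with $c>0$ and $\lambda>1$, then the path is $K$-fast with $K=K(c,\lambda)$.

In an RCM, a node $k\neq\emptyset$ with $d_k=\delta_\omega$ has
\begin{equation}\label{e:lambda}
\pi_k=\pi_\omega\coloneqq\frac{\delta_\omega^{3/2}}{\sum_{\omega'}\delta_{\omega'}^{3/2}},\qquad
\frac{r_k}{r_{\bar k}}=\lambda_\omega\coloneqq(2^{2\alpha}\pi_\omega)^{1/3}.
\end{equation}
Hence an RCM is fast if and only if $\min_\omega\pi_\omega>2^{-2\alpha}$, which is~\eqref{e:quarter} in the physical case. Otherwise $r_j$ is bounded along some ray.

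\begin{remark}
Any model with $L\coloneqq\sup d_j/\inf d_j<2^{(2\alpha-d)/3}$ is fast. Indeed, the numbers $X_j=d_ju_j/u_\bj$ satisfy $2^\alpha X_j^2\sum_{k\in\mathcal O_j}X_k=d_j^3$, whence $\sup X/\inf X\leq L^3$. Among siblings $\pi_k$ is proportional to $X_k$, so $\pi_k\geq2^{-d}L^{-3}>2^{-2\alpha}$, and~\eqref{e:R} applies.
\end{remark}

\section{Regularity along fast paths}\label{s:reg}

A \emph{solution below $j$} is a non-negative solution $(y_k)_{k\geq j}$ of~\eqref{e:y} on the subtree of $j$, with finite initial energy. Its \emph{input} $y_\bj$ may be any continuous non-negative function. All the constants in this section are independent of $j$, of the solution and of the time interval.

\begin{thm}\label{t:local}
There is $\nu\geq1$, and for every $K$ there are $\eta_K,\gamma_K,C_K>0$, with the following property. Let $0<\eta\leq\eta_K$, and let $y$ be a solution below $j$ on $[t_0,t_1]$ whose input is $C^1$ and satisfies
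\[
\frac34\leq y_\bj\leq\frac32,\qquad\int_{t_0}^{t_1}(y_\bj')^2dt\leq\eta r_j.
\]
Suppose $t_*\coloneqq t_0+4\eta^{-\nu}/r_j\leq t_1$. Then, whenever $[j,k]$ is $K$-fast,
\begin{gather}
\sup_{[t_*,t_1]}|y_k-y_\bj|\leq C_K\sqrt\eta\leq\frac14,\label{e:loc1}\\
\sup_{[t_*,t_1]}|y_k-y_{\bar k}|^2+\frac1{r_k}\int_{t_*}^{t_1}(y_{\bar k}')^2dt\leq C_K\eta\,2^{-\gamma_K(|k|-|j|)}.\label{e:loc2}
\end{gather}
\end{thm}

Notice that no smallness is required of the initial datum, and that the other paths of the tree may be slow. The proof is an iteration of the type used in partial regularity theory~\cite{CKN}, and it needs several lemmas.

In all of them we fix $j$, divide each $F_k$ by $F_j$ and each $r_k$ by $r_j$, and measure time in units of $1/r_j$. Then~\eqref{e:y} is unchanged and $F_j=r_j=1$. Write $\langle k\rangle=|k|-|j|$ and $J_m=\{k\geq j:\langle k\rangle=m\}$. The weights $F_k$ sum to 1 on $J_m$, so~\eqref{e:R} and Jensen's inequality give
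\begin{equation}\label{e:moments}
\sum_{k\in J_m}F_kr_k^{-i}\leq C\beta^{im},\qquad i=1,2,3,\qquad\beta\coloneqq2^{(d-2\alpha)/3}<1.
\end{equation}
In particular $u\in l^2(J)$. The energy of the subtree is $\E\coloneqq\frac12\sum_{k\geq j}F_ky_k^2/r_k$.

\subsection{Energy estimates}

For the integer-indexed model, a bound like the next one was proved in~\cite{BaM} with a logarithmic loss. The idea of differentiating the product of two neighbouring components appears in Cheskidov~\cite{C}.

\begin{lem}\label{l:cubic}
Let $\Phi\coloneqq\E(s)+\int_s^ty_\bj^2y_j$. Then $\E\leq\Phi$ on $[s,t]$ and
\[
A_m\coloneqq\int_s^t\sum_{k\in J_m}F_ky_k^3\leq C_0\Phi,\qquad m\geq0,
\]
where $C_0\geq1$ depends only on $d$, $\alpha$ and $R$.
\end{lem}

\begin{proof}
The constants in this proof depend only on $d,\alpha,R$. The energy of the nodes with $\langle k\rangle\leq m$ has derivative $y_\bj^2y_j-\sum_{J_m}F_ky_k^2Py_k$. Therefore
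\begin{equation}\label{e:flux}
\sup_{[s,t]}\E\leq\Phi,\qquad\int_s^t\sum_{k\in J_m}F_ky_k^2Py_k\leq\Phi.
\end{equation}
By~\eqref{e:R}, $F_ky_k^3\leq C2^{\alpha m}(F_ky_k^2/r_k)^{3/2}$ on $J_m$. Hence $S_m\coloneqq\sup_{i\geq0}2^{-\alpha i}A_{m+i}$ is finite.

For each $k$ choose a child $l$ with $\pi_l\geq1/N$. Then $F_l\asymp F_k$, $r_l\asymp r_k$ and $y_l\leq NPy_k$. Equation~\eqref{e:y} gives
\[
(y_ky_l)'\geq r_ly_k^3-y_ky_l(r_kPy_k+r_lPy_l),
\]
and so, for every $\epsilon\in(0,1)$,
\[
y_k^3\leq\frac{(y_ky_l)'}{r_l}+\frac C\epsilon y_k^2Py_k+C\epsilon\bigl((Py_k)^3+(Py_l)^3\bigr).
\]
Multiply by $F_k$, sum over $J_m$ and integrate. The first term contributes at most $C\E(t)$. By~\eqref{e:flux} and Jensen's inequality,
\[
A_m\leq C\epsilon^{-1}\Phi+C\epsilon(A_{m+1}+A_{m+2}).
\]
Thus $S_m\leq C\epsilon^{-1}\Phi+C\epsilon(2^\alpha+4^\alpha)S_m$, and we conclude by taking $\epsilon$ small.
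\end{proof}

\begin{lem}\label{l:universal}
If $y_\bj\leq2$ on $[t-1,t]$, then $\E(t)\leq C$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:cubic} on $[s,s+\tau]\subset[t-1,t]$. By H\"older's inequality $\int y_\bj^2y_j\leq4(C_0\Phi)^{1/3}$, so $\Phi\leq2\E(s)+C$. By H\"older's inequality and~\eqref{e:moments},
\[
\E\leq C\sum_{m\geq0}\beta^m\Bigl(\sum_{k\in J_m}F_ky_k^3\Bigr)^{2/3}.
\]
The mean of $\E$ on $[s,s+\tau]$ is then at most $C(\Phi/\tau)^{2/3}$, so this bound holds at some point $s'$ of the interval. Since $\E(s+\tau)\leq2\E(s')+C$, we get
\[
1+\E(s+\tau)\leq C\tau^{-1}(1+\E(s))^{2/3}.
\]
We iterate this inequality along the times $t-1+2^{-n}$. As $\E$ is bounded on $[t-1,t]$, the result is $\log(1+\E(t))\leq\sum_{n\geq0}(2/3)^n\log(C2^{n+1})$.
\end{proof}

To compare two solutions we use the weights $w_k\coloneqq2^{-\langle k\rangle}F_k$. The factor $2^{-\langle k\rangle}$ comes from the uniqueness proof of Barbato, Flandoli and Morandin~\cite{BFM}, and it is also used in~\cite{BMR,BaM,Z}.

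\begin{lem}\label{l:relative}
Let $\tilde y$ be another solution below $j$, with its own input, and let $b=0$. Alternatively, let $\tilde y_k=a(t)$ for all $k$, including $\bj$, where $a\geq0$ is $C^1$, and let $b=a'$. Put $x=y-\tilde y$ and $e=\frac12\sum_{k\geq j}w_kx_k^2/r_k$. Then, in integrated form,
\begin{equation}\label{e:relative}
e'=x_j(y_\bj^2-\tilde y_\bj^2)-\frac12\sum_{k\geq j}w_kx_k^2\,(Py_k+P\tilde y_k)-b\sum_{k\geq j}\frac{w_kx_k}{r_k}.
\end{equation}
\end{lem}

\begin{proof}
In both cases
\[
\frac{x_k'}{r_k}=y_{\bar k}^2-\tilde y_{\bar k}^2-\sum_{l\in\mathcal O_k}\pi_l(y_ky_l-\tilde y_k\tilde y_l)-\frac b{r_k}.
\]
Multiply by $w_kx_k$ and sum over $\langle k\rangle\leq M$. Since $w_k\pi_l=2w_l$, the edge from $k$ to a child $l$ contributes
\[
w_l\bigl[x_l(y_k^2-\tilde y_k^2)-2x_k(y_ky_l-\tilde y_k\tilde y_l)\bigr]=-w_lx_k^2(y_l+\tilde y_l).
\]
The edges leaving $J_M$ give cubic terms with weights of order $2^{-M}F_l$. By Lemma~\ref{l:cubic} their time integral is $O(2^{-M})$. The same lemma and~\eqref{e:moments} show that the series in~\eqref{e:relative} converge absolutely in $L^1_{\rm loc}$, so we can let $M\to\infty$.
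\end{proof}

Until the end of the section we take $\tilde y\equiv a\coloneqq y_\bj$, and we write
\[
D_m\coloneqq\sum_{k\in J_m}w_kx_k^2,\qquad D\coloneqq\sum_{m\geq0}D_m.
\]

\begin{lem}\label{l:relax}
There is $\nu\geq1$ with the following property. Let $0<\eta\leq\frac12$ and $\tau=\eta^{-\nu}$, and suppose that
\begin{equation}\label{e:hyp}
\frac12\leq a\leq2\ \text{ on }[0,t_1],\qquad\int_0^{t_1}(a')^2\leq\eta,\qquad t_1\geq2\tau.
\end{equation}
Then $\sup_{[\tau,t_1]}e+\int_\tau^{t_1}D\leq C\eta$.
\end{lem}

\begin{proof}
In~\eqref{e:relative} the first term vanishes, the second is at most $-D/4$, and the third is at most $C|a'|\sqrt D$ by~\eqref{e:moments}. Hence
\begin{equation}\label{e:eD}
e(t)+\frac18\int_s^tD\leq e(s)+C\eta,\qquad0\leq s\leq t\leq t_1.
\end{equation}
Let $B\geq1$ bound all the ratios $r_{\bar k}/r_k$. Split the sum defining $e$ at depth $M$, and bound the tail by Lemma~\ref{l:universal} and~\eqref{e:moments}. This gives
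\[
e\leq B^MD+C2^{-M}\quad\text{on }[1,t_1],\qquad M\geq0.
\]
Likewise $e(1)\leq C$. By~\eqref{e:eD} there is then $s\in[1,\tau]$ with $D(s)\leq C/\tau$. Taking $M=\lceil\log_2(1/\eta)\rceil$ and $\nu=1+\log_2B$, we obtain $e(s)\leq C\eta$. Now apply~\eqref{e:eD} from time $s$.
\end{proof}

\subsection{Linearization}

Lemma~\ref{l:relax} controls $y_k'$ with a constant that grows exponentially with $\langle k\rangle$. We will remove this growth along fast paths by comparing with a linear system on a finite tree. Given $M\geq1$ and a vector $(\rho_l)_{\langle l\rangle\leq M}$, set $\rho_\bj=0$ and
\[
\mathcal L\rho_l\coloneqq
\begin{cases}
2\rho_{\bar l}-\rho_l-P\rho_l,&\langle l\rangle<M,\\
2\rho_{\bar l}-2\rho_l,&\langle l\rangle=M.
\end{cases}
\]
The cross terms cancel as in Lemma~\ref{l:relative}, so $\sum w_l\rho_l\mathcal L\rho_l\leq-\sum w_l\rho_l^2$. Consequently, if $\dot\rho_l=r_l(\mathcal L\rho_l+g_l)$ on an interval starting at $0$, then
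\begin{equation}\label{e:linenergy}
\int\sum_lw_l\rho_l^2\leq\sum_l\frac{w_l\rho_l(0)^2}{r_l}+\int\sum_lw_lg_l^2.
\end{equation}

\begin{lem}\label{l:linear}
Let $h\in L^2(0,\infty)$, and let $\chi$ solve $\dot\chi_l+h=r_l\mathcal L\chi_l$ with $\chi(0)=0$. Put $W_l=\dot\chi_l+h$. If $[j,k]$ is $K$-fast and $\langle k\rangle\leq M$, then
\[
\|W_k\|_{L^2}\leq\exp(CK)\,\|h\|_{L^2},
\]
where $C$ does not depend on $k$ or $M$.
\end{lem}

\begin{proof}
By~\eqref{e:linenergy}, $\chi$ and $W$ are in $L^2$. Take Laplace transforms on $\operatorname{Re}z>0$, and set $W_\bj=h$. Since $\hat W_l=z\hat\chi_l+\hat h$, we have
\[
(z/r_l)\hat W_l=2\hat W_{\bar l}-\hat W_l-P\hat W_l,
\]
where $P\hat W_l$ is replaced by $\hat W_l$ on $J_M$. Solving from depth $M$ upwards gives $\hat W_l=G_l\hat W_{\bar l}$, with
\[
G_l=\frac2{1+z/r_l+H_l},\qquad
H_l=\begin{cases}PG_l,&\langle l\rangle<M,\\1,&\langle l\rangle=M.\end{cases}
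\]
By induction $\operatorname{Re}G_l\geq0$, so each denominator has modulus at least 1 and $|G_l|\leq2$. It follows that $|G_l|\leq1$ when $|z|\geq5r_l$. It also follows that $|G_l-1|\leq|z|/r_l+|H_l-1|$. Iterating this inequality and using~\eqref{e:moments} below $l$, we find
\[
|G_l-1|\leq|z|\sum_{i\geq l}\frac{F_i}{F_lr_i}\leq\frac{C|z|}{r_l}.
\]
Let $i$ be the first node of $[j,k]$ with $5r_i>|z|$. If there is none, the product below is at most 1. Otherwise, since the path is $K$-fast,
\[
\prod_{l\in[j,k]}|G_l|\leq\exp\Bigl(C|z|\sum_{l\in[i,k]}\frac1{r_l}\Bigr)\leq\exp(5CK).
\]
We conclude by Plancherel's theorem on the lines $\operatorname{Re}z=c$, letting $c\downarrow0$.
\end{proof}

\begin{lem}\label{l:step}
For every $K$ there is $\Lambda_K$, and for every $m$ there is $\eta(m)>0$, with the following property. If~\eqref{e:hyp} holds with $\eta\leq\eta(m)$, the path $[j,k]$ is $K$-fast and $\langle k\rangle\leq m$, then
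\[
\int_{2\tau}^{t_1}(y_k')^2\leq\Lambda_K\eta.
\]
\end{lem}

\begin{proof}
Let $L$ be a large integer, to be chosen in terms of $m$. By Lemma~\ref{l:relax}, and since $\tau\geq1/\eta$, there are $M\in\{m+1,\dots,m+L\}$ and $s\in[\tau,2\tau]$ such that
\begin{equation}\label{e:pigeon}
\int_\tau^{t_1}(D_M+D_{M+1})\leq\frac{C\eta}L,\qquad D(s)\leq C\eta^2.
\end{equation}
On $[s,t_1]$ we use the new time $\sigma=\int_s^ta$. Dots denote derivatives in $\sigma$, and the integrals below are taken in $d\sigma$, which is comparable to $dt$. Let $\xi_l=x_l/a$, so that $\xi_\bj=0$, and let $h=\dot a/a$. Then $\int h^2\leq C\eta$, and Lemma~\ref{l:relax} gives
\begin{equation}\label{e:xi}
\sup\xi_l^2+\int\xi_l^2\leq C_{m,L}\,\eta,\qquad\langle l\rangle\leq M+1.
\end{equation}
Substituting $y_l=a(1+\xi_l)$ in~\eqref{e:y}, we obtain
\begin{equation}\label{e:xieq}
\frac{y_l'}{a^2}=\dot\xi_l+(1+\xi_l)h=r_l\bigl(2\xi_{\bar l}-\xi_l-P\xi_l+\xi_{\bar l}^2-\xi_lP\xi_l\bigr).
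\end{equation}
Thus $\dot\xi_l+h=r_l(\mathcal L\xi_l+g_l)$ for $\langle l\rangle\leq M$, where
\[
g_l=\xi_{\bar l}^2-\xi_lP\xi_l-\xi_lh/r_l+\mathbf 1_{l\in J_M}(\xi_l-P\xi_l).
\]
The first three terms are quadratic and are controlled by~\eqref{e:xi}. The last one is controlled by~\eqref{e:pigeon}. Together they give $\int\sum w_lg_l^2\leq C_{m,L}\eta^2+C\eta/L$.

Extend $h$ by zero, let $\chi$ and $W$ be as in Lemma~\ref{l:linear}, and put $\rho=\xi-\chi$. By~\eqref{e:linenergy} and the bound on $D(s)$,
\[
\int\sum_lw_l\rho_l^2\leq C_{m,L}\eta^2+C\eta/L.
\]
Since $\langle k\rangle\leq m<M$, equation~\eqref{e:xieq} yields $y_k'/a^2-W_k=r_k(\mathcal L\rho_k+\xi_{\bar k}^2-\xi_kP\xi_k)$. Only nodes of depth at most $m+1$ appear here, so
\[
\int(y_k'/a^2-W_k)^2\leq C_m\eta/L+C_{m,L}\eta^2.
\]
The right-hand side is at most $\eta$ if we choose first $L$ and then $\eta(m)$. On the other hand, Lemma~\ref{l:linear} bounds $\int W_k^2$ by $\eta$ times a constant depending on $K$ but not on $m$.
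\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
We return to the original units. By~\eqref{e:growth} we can choose $m\geq1$ so that
\begin{equation}\label{e:m}
r_l/r_i\geq\max\{2\Lambda_K,2^{\nu+1}\}
\end{equation}
whenever $[i,l]$ is $K$-fast and $|l|-|i|=m$. Let $j_n$ be the node of $[j,k]$ of depth $nm$, as long as there is one. Put
\[
\eta_n=2^{-n}\eta,\qquad s_0=t_0,\qquad s_{n+1}=s_n+2\eta_n^{-\nu}/r_{j_n}.
\]
By~\eqref{e:m}, $s_{n+1}-s_n\leq2^{1-n}\eta^{-\nu}/r_j$, so all these times are less than $t_*$. We claim that, if $\eta$ is small enough,
\begin{equation}\label{e:induction}
\frac12\leq y_{\bj_n}\leq2\ \text{ on }[s_n,t_1],\qquad\int_{s_n}^{t_1}(y_{\bj_n}')^2\leq\eta_nr_{j_n}.
\end{equation}
For $n=0$ this is the hypothesis. If it holds for $n$, Lemmas~\ref{l:relax} and~\ref{l:step} apply below $j_n$. For $l\in[j_n,k]$ with $|l|-|j_n|\leq m$ they give
\begin{equation}\label{e:block}
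\sup_{[s_{n+1},t_1]}|y_l-y_{\bj_n}|^2\leq C_m\eta_n,\qquad\int_{s_{n+1}}^{t_1}(y_l')^2\leq\Lambda_K\eta_nr_{j_n}.
\end{equation}
Take for $l$ the father of $j_{n+1}$. The second part of~\eqref{e:induction} for $n+1$ follows from~\eqref{e:m}. The first part follows by summing the increments, provided $\sum_n\sqrt{C_m\eta_n}\leq\frac14$. This proves the claim. Estimates~\eqref{e:loc1} and~\eqref{e:loc2}, with $\gamma_K=1/m$, now follow from~\eqref{e:induction} and~\eqref{e:block}, after decreasing $\eta_K$ if necessary.
\end{proof}

\section{Structure function}\label{s:structure}

\subsection{Fast models}

\begin{thm}\label{t:fast}
Suppose that the model is fast. There are $T,C,\gamma>0$ such that for every solution, every $t\geq T$ and every $j\in J$,
\begin{equation}\label{e:fast}
|y_j(t)-1|\leq Ct^{-1/(2\nu)}\leq\frac14,\qquad|y_j(t)-y_\bj(t)|\leq C2^{-\gamma|j|}.
\end{equation}
In particular $\zeta_p(v(t))=\zeta_p(u)$ for all $p>0$ and $t\geq T$, and the same holds for the time-averaged exponents on bounded subintervals of $[T,\infty)$.
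\end{thm}

\begin{proof}
The input of the root is identically 1. Apply Theorem~\ref{t:local} with $j=\emptyset$, $t_0=0$, $t_1=t$ and $\eta=(r_\emptyset t/4)^{-1/\nu}$. This is allowed for $t\geq T\coloneqq4\eta_K^{-\nu}/r_\emptyset$. Bounded factors do not affect~\eqref{e:zeta}.
\end{proof}

The same argument allows the forcing to fluctuate by any amount, if it does so slowly. Here $u$ is still the constant solution for $f=1$.

\begin{prop}\label{p:forcing}
Suppose that the model is fast. There are $\epsilon,T>0$ such that, if the forcing is a positive $C^1$ function with $|f'|\leq\epsilon f^2$, every solution satisfies
\[
\tfrac34f(t)u_j\leq v_j(t)\leq\tfrac54f(t)u_j,\qquad j\in J,
\]
whenever $tf(t)\geq T$.
\end{prop}

\begin{proof}
Take $T$ as above. The statement is invariant under scaling, so we may assume $f(t)=1$. On $[t-T,t]$ we then have $|1/f-1|\leq\epsilon T$. For small $\epsilon$ it follows that $\frac34\leq f\leq\frac32$ there, and that $\int_{t-T}^t(f')^2\leq6\epsilon^2T\leq\eta_Kr_\emptyset$. Now apply~\eqref{e:loc1}.
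\end{proof}

\begin{remark}
Suppose that $f$ is a stationary random process which satisfies this condition and stays between two positive constants. Proposition~\ref{p:forcing} applies to each realization. Hence the ensemble-averaged structure functions of any statistically stationary solution of a fast model have the exponents $\zeta_p(u)$, in line with the expectation expressed in~\cite{BM}.
\end{remark}

The next proposition shows that, among RCMs, the bounds~\eqref{e:fast} hold only for the fast ones.

\begin{prop}\label{p:sharp}
Suppose that $r_j$ is bounded along a ray $\emptyset=j_0<j_1<\cdots$. For every $T$ there is a solution such that $y_{j_n}(t)\to0$ exponentially in $n$, uniformly for $t\in[0,T]$.
\end{prop}

\begin{proof}
Let $0<\epsilon\leq\frac12$ and $a_n=(1-\epsilon)^{n+1}$, and take the datum $y_k(0)=a_{|k|}$. Put $b_n=|y_{j_n}/a_n-1|$ and $b_{-1}=0$. Apply Lemma~\ref{l:relative} below $j=j_n$ with $\tilde y\equiv a_n$. By~\eqref{e:moments}, $e(0)\leq C\epsilon^2a_n^2$. In the original time,
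\[
e'\leq r_j\Bigl(x_j(y_\bj^2-a_n^2)-\frac{a_n}2x_j^2\Bigr)\leq\frac{r_j}{2a_n}(y_\bj^2-a_n^2)^2.
\]
If $b_{n-1}\leq1$, then $|y_\bj^2-a_n^2|\leq10a_n^2(b_{n-1}+\epsilon)$. Moreover $a_n^2b_n^2\leq2e$, and $r_{j_n}a_n$ is bounded. So there is $C_1\geq1$, independent of $n$ and $\epsilon$, such that
\[
b_n(t)^2+\epsilon^2\leq C_1\epsilon^2+C_1\int_0^t(b_{n-1}^2+\epsilon^2)
\]
as long as $b_{n-1}\leq1$. Choose $\epsilon$ with $C_1\epsilon^2\exp(C_1T)\leq\frac14$. By induction on $n$ we get $b_n^2+\epsilon^2\leq C_1\epsilon^2\exp(C_1t)$ on $[0,T]$, and hence $y_{j_n}\leq\frac32a_n$.
\end{proof}

\subsection{Arbitrary repeated coefficients}

An RCM which is not fast still has enough fast paths to give one of the two inequalities, from a time that does not depend on $p$.

\begin{thm}\label{t:allRCM}
For every RCM there is $T$ such that every solution satisfies
\[
\zeta_p(v(t))\leq\zeta_p(u),\qquad t\geq T,
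\]
for all $p\geq3$, and for all $p>0$ if $\alpha\geq\frac d2+1$. For $p=3$ equality holds at almost every $t\geq T$.
\end{thm}

\begin{proof}
Let $Z(p)=\sum_\omega\lambda_\omega^p$. By~\eqref{e:R} and~\eqref{e:lambda},
\begin{equation}\label{e:Z}
\zeta_p(u)=\min\Bigl\{p;\ d+p\Bigl(\alpha-\frac d2\Bigr)-\log_2Z(p)\Bigr\}.
\end{equation}
The function $Z$ is convex, with $Z(0)=N<2^{2\alpha}=Z(3)$. So $Z'(p)>0$ for $p\geq3$. If $Z'(p)\leq0$, then $Z(p)\leq N$. For $\alpha\geq\frac d2+1$ this forces $\zeta_p(u)=p$, and the inequality is trivial. It is therefore enough to consider the orders $p$ with $Z'(p)>0$.

Let $(j_n)$ be a ray from the root which always follows a largest $\lambda_\omega$. This value exceeds 1, so the paths $[\emptyset,j_n]$ are $K_0$-fast for some $K_0$. Theorem~\ref{t:local} gives $T_0$, independent of the solution, such that
\[
\tfrac34\leq y_{\bj_n}\leq\tfrac54\ \text{ on }[T_0,\infty),\qquad\frac1{r_{j_n}}\int_{T_0}^\infty(y_{\bj_n}')^2\to0.
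\]
Set $T=T_0+1$. Given any $K$, choose $n=n(K)$ so large that the last quantity is at most $\eta_K$ and $r_{j_n}\geq4\eta_K^{-\nu}$. A second application of Theorem~\ref{t:local}, below $j_n$, shows that
\begin{equation}\label{e:lower}
y_k(t)\geq\tfrac12\qquad\text{if $t\geq T$ and $[j_n,k]$ is $K$-fast}.
\end{equation}

We now count fast paths. Under the probability $\lambda_\omega^p/Z(p)$ on $\Omega$, the mean of $\log\lambda_\omega$ is $Z'(p)/Z(p)>0$. Call a word in $\Omega^L$ good if the product of its $\lambda_\omega$ is at least 2. By the law of large numbers, for large $L$ the good words have probability at least $\frac12$. All paths obtained by concatenating good words are $K$-fast, with $K=K(L)$. So~\eqref{e:lower} gives
\[
\sum_{|k|=n+iL}(r_ky_k(t))^p\geq(r_{j_n}/2)^p\bigl(Z(p)^L/2\bigr)^i,\qquad i\geq1,\quad t\geq T.
\]
Since $v_k\asymp2^{-\alpha|k|}r_ky_k$, comparison with~\eqref{e:Z} yields $\zeta_p(v(t))\leq\zeta_p(u)+1/L$. Now let $L\to\infty$.

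Finally, by Lemma~\ref{l:cubic} at the root, the integrals of $2^{\alpha n}\sum_{|j|=n}v_j^3$ over any bounded interval are bounded in $n$. Hence $\sum_{n\geq1}n^{-2}2^{\alpha n}\sum_{|j|=n}v_j(t)^3$ is finite for a.e.~$t$. At these times $\zeta_3(v(t))\geq\min\{3;\alpha-\frac d2\}=\zeta_3(u)$.
\end{proof}

\section{Fractality}\label{s:fractal}

The numbers $F_j$ define a probability measure on the rays from the root. Let $\mu$ be its image on $[0,1]^d$. Since the $\pi_k$ are bounded away from zero, the faces of the dyadic cubes are $\mu$-null. So $\mu(Q_j)=F_j$, and $\mu$-almost every point $x$ corresponds to a single ray $(x_n)_{n\geq0}$. This $\mu$ is the normalized dissipation of $u$.

For a general solution, the rate of anomalous dissipation in $Q_j$ is the part of the incoming flux that is not stored in the subtree:
\[
\mathcal A_j(t)\coloneqq2c_jv_\bj^2v_j-\frac d{dt}\sum_{k\geq j}v_k^2.
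\]

\begin{thm}\label{t:diss}
Suppose that the model is fast, and let $T$ be as in Theorem~\ref{t:fast}. For every solution and every $t\geq T$, the rates $\mathcal A_j(t)$ exist and
\[
\mathcal A_j(t)=2u_\emptyset\int_{Q_j}Y(t,x)^3d\mu(x),\qquad Y(t,x)\coloneqq\lim_{n\to\infty}y_{x_n}(t)\in\bigl[\tfrac34,\tfrac54\bigr].
\]
For an RCM, these measures are all carried by one set $\mathcal H$ of Hausdorff dimension $\Delta=-\sum_\omega\pi_\omega\log_2\pi_\omega$, and they vanish on all sets of smaller dimension.
\end{thm}

\begin{proof}
For $n>|j|$, equation~\eqref{e:model} gives
\[
\frac d{dt}\sum_{k\geq j,\ |k|<n}v_k^2=2c_jv_\bj^2v_j-2u_\emptyset\int_{Q_j}y_{x_{n-1}}^2y_{x_n}\,d\mu(x).
\]
By~\eqref{e:fast}, $y_{x_n}(t)$ converges uniformly in $x$ and in $t\geq T$. So the derivatives converge uniformly, and the formula follows.

In an RCM, the labels $\omega$ met along the ray of $x$ are i.i.d.\ under $\mu$, with law $(\pi_\omega)$. By the strong law of large numbers, $\mu$ is carried by
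\[
\mathcal H=\Bigl\{x:-\tfrac1n\log_2\mu(Q_{x_n})\to\Delta\Bigr\}.
\]
Billingsley's lemma~\cite{Bi} states that a set on which this limit equals $\Delta$ has dimension $\Delta$ as soon as it has positive $\mu$-measure. We apply it to $\mathcal H$ and to its subsets.
\end{proof}

The number $\Delta$ is the dimension found in~\cite[Section~5]{BM}, and it is less than $d$ unless the $\delta_\omega$ are all equal. Theorems~\ref{t:fast}, \ref{t:allRCM} and~\ref{t:diss}, together with Proposition~\ref{p:sharp}, prove Theorem~\ref{t:main}.

\section{Bursts and failure of universality}\label{s:bursts}

In this section we prove Theorem~\ref{t:counter}, so $d=3$ and $\alpha=\frac52$. In a K41 cascade, time scales shrink by the factor $\lambda\coloneqq2^{2/3}$ at each generation. We will make a front travel along a single ray, where they shrink at least by the larger factor $\theta\coloneqq2^{7/10}$. The mechanism is isolated in the following lemma.

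\begin{lem}\label{l:front}
Let $(z_n)_{n\geq0}$ be non-negative $C^1$ functions on $[0,\infty)$, with $z_0(0)=Z>0$ and $z_n(0)=0$ for $n\geq1$. Put $I_n(t)=\int_0^tz_n^2$, and suppose that
\[
z_n'=z_{n-1}^2-B_nz_n,\qquad0\leq B_n\leq I_n/30,\qquad n\geq0,
\]
where $z_{-1}$ and the $B_n$ are continuous. Let $\sigma_n=Z\theta^n/2$. Then:
\begin{enumerate}
\item $z_n^2\geq\sigma_nI_n$ whenever $I_n\leq2\theta\sigma_n$;
\item there is a unique $t_n$ with $I_n(t_n)=\sigma_n$, and $0<t_{n+1}-t_n\leq4/\sigma_n$;
\item $z_n(t_n)\geq\sigma_n$, and $\int_{t_n}^{t_n+1/\sigma_n}z_n^p\geq\sigma_n^{p-1}$ for $p\geq2$.
\end{enumerate}
\end{lem}

We call $t_\infty\coloneqq\lim_nt_n$ the \emph{burst time}.

\begin{proof}
Let $\Gamma_n(t)=\exp(-\frac1{15}\int_0^tI_n)$. Variation of constants gives
\begin{equation}\label{e:voc}
z_0^2\geq\Gamma_0Z^2,\qquad\Gamma_nI_{n-1}^2\leq z_n^2\leq I_{n-1}^2\quad(n\geq1).
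\end{equation}
In particular every $I_n$ is strictly increasing.

We prove the first statement by induction. If $n\geq1$ and it holds for $n-1$, then as long as $I_{n-1}\leq2\theta\sigma_{n-1}$,
\begin{equation}\label{e:double}
I_n\leq\int_0^tI_{n-1}^2\leq\frac1{\sigma_{n-1}}\int_0^tI_{n-1}I_{n-1}'=\frac{I_{n-1}^2}{2\sigma_{n-1}}.
\end{equation}
Consider the time interval on which $I_n\leq2\theta\sigma_n=2\theta^2\sigma_{n-1}$. There we have $I_{n-1}^2\geq2\sigma_{n-1}I_n$: this is~\eqref{e:double} if $I_{n-1}\leq2\theta\sigma_{n-1}$, and it is immediate otherwise. For $n=0$ we have in the same way $Z^2\geq2\sigma_{-1}I_0$, because $Z=2\theta\sigma_{-1}$. In both cases~\eqref{e:voc} gives
\[
I_n'\geq2\sigma_{n-1}\Gamma_nI_n=-30\,\sigma_{n-1}\Gamma_n'.
\]
Integrating, $1-\Gamma_n\leq I_n/(30\sigma_{n-1})\leq\theta^2/15$. Since
\[
2(1-\theta^2/15)>1.64>\theta,
\]
we obtain $I_n'\geq\sigma_nI_n$, as claimed.

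It follows that $I_n$ reaches the levels $\sigma_n$ and $2\sigma_n$. Between them $z_n\geq\sigma_n$, and the integral of $z_n^2$ is $\sigma_n$. This proves the third statement. By~\eqref{e:double}, $I_{n+1}(t_n)\leq\sigma_n/2$, so $t_{n+1}>t_n$. On $[t_n,t_{n+1}]$ we have $I_{n+1}'\geq\Gamma_{n+1}I_n^2\geq\sigma_n^2/2$, and hence $t_{n+1}-t_n\leq2\theta/\sigma_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
\emph{Step 1: the coefficients.}
Let $s_i=(1,\dots,1)$, with $|s_i|=i\geq0$. We call this ray the spine. From each $s_i$ starts a \emph{special ray} $k_{i,n}=s_i(2,\dots,2)$, $n\geq0$, with $|k_{i,n}|=i+n+1$.

Let $C_0$ be the constant of Lemma~\ref{l:cubic} for $R=105$. Choose $\lambda_*>0$ with $C_0\lambda_*^2\leq\frac13$, and put $\pi_*=\lambda_*^3/32$. For $j\neq\emptyset$ we prescribe $\pi_j=\pi_*$ on the spine, $\pi_j=(1-\pi_*)/7$ for the other children of spine nodes, and $\pi_j=\frac18$ elsewhere. Let $F_j$ be the product of these numbers along the path to $j$, with $F_\emptyset=1$. Let $R_j=105$ on the special rays and $R_j=1$ elsewhere, and define
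\[
r_j=R_j(2^{5|j|}F_j)^{1/3},\qquad u_j=\sqrt{F_j/r_j},\qquad c_j=\frac{F_j}{u_\bj^2u_j}.
\]
Then $c_\emptyset=u_\emptyset=1$. For $j\neq\emptyset$ we find $d_j=2^{-5/3}\pi_j^{2/3}R_\bj R_j^{1/2}$, which takes finitely many values. Since $F_j=\sum_{k\in\mathcal O_j}F_k$ and $u\in l^2(J)$ by~\eqref{e:moments}, $u$ is the constant solution of this model. Its fluxes and rates are the prescribed ones, and~\eqref{e:R} holds with $R=105$.

We have $F_j\leq\frac878^{-|j|}$ everywhere, and $F_j\asymp8^{-|j|}$ on the subtree of the node $3$. So $\sum_{|j|=n}u_j^p\asymp2^{3n-11pn/6}$, that is, $\zeta_p(u)=p/3$.

\emph{Step 2: the special rays.}
Fix $i$ and write $k_n=k_{i,n}$. Suppose that at time $0$ the only non-zero component in the subtree of $k_0$ is the one at $k_0$. Let
\[
z_n=\lambda^2r_{k_n}y_{k_n}\asymp2^{5|k_n|/2}v_{k_n}.
\]
Since $r_{k_{n+1}}=\lambda r_{k_n}$, we have $z_n'=z_{n-1}^2-B_nz_n$, with $B_n=r_{k_n}Py_{k_n}$ and $z_{-1}=\lambda r_{k_0}y_{s_i}$. Each child $l$ of $k_n$ satisfies $y_l\leq r_l\int_0^ty_{k_n}^2$, and the rates of the eight children add up to $(1+\frac7{105})\lambda r_{k_n}$. Therefore
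\[
B_n\leq\frac18\cdot\frac{16}{15}\,\lambda^{-3}I_n=\frac{I_n}{30},
\]
and Lemma~\ref{l:front} applies, whatever the input from the spine.

The functions $\hat y_l=r_{k_0}y_l$, $l\geq k_0$, solve~\eqref{e:y} with rates $r_l/r_{k_0}$. This system is the same for every $i$. Fix a solution $\tilde y$ of it with zero input and a datum as above with $Z=1$, and let $\tau_*$ be its burst time. Then $Z\tilde y(Zt)$ is a solution with zero input and amplitude $Z$, and its burst time is $\tau_*/Z$.

Let $(q_m)_{m\geq1}$ be a sequence of rationals in $(1,\infty)$ in which each of them appears infinitely often. We choose the datum with $z_0(0)=\tau_*/q_m$ on the special ray of index $i=4^m$, for each $m$, and with all other components zero. Then $v_j(0)\leq C2^{-5|j|/2}$, so $v(0)\in l^2(J)$ and $\zeta_p(v(0))=p$. Let $v$ be a solution with this datum.

\emph{Step 3: the spine is quiet.}
Fix $T>0$ and let $b_i=r_{s_i}y_{s_i}$. We claim that $S_i\coloneqq\int_0^Tb_i^2\to0$. Put $X_i=\int_0^Tb_i^3$. Since $r_{s_i}/r_{s_{i-1}}=\lambda_*$, Lemma~\ref{l:cubic} below $s_i$ reads, in the original units,
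\[
X_i\leq C_0\Bigl(2^{5i-1}\sum_{k\geq s_i}v_k(0)^2+\lambda_*^2\int_0^Tb_{i-1}^2b_i\Bigr).
\]
The last integral is at most $X_{i-1}+X_i$, so
\[
X_i\leq\frac12X_{i-1}+C\sum_{m:\,4^m\geq i}2^{-5(4^m-i)}.
\]
The sum is bounded in $i$, hence so is $X_i$. The sum also tends to zero uniformly on $4^n<i\leq2\cdot4^n$ as $n\to\infty$, hence $X_{2\cdot4^n}\to0$. In particular $TS_i<1$ for some $i$. Moreover $b_i(0)=0$ and $b_i'\leq b_{i-1}^2$, which gives $TS_i\leq(TS_{i-1})^2$. The claim follows.

\emph{Step 4: the burst times are dense.}
Fix a rational $q>1$, and let $i=4^m\to\infty$ along the indices with $q_m=q$. Below $k_{i,0}$ we compare $\hat y$ with the zero-input solution of amplitude $\tau_*/q$. The two have the same datum, and the input of $\hat y$ is at most $Cb_i$. So Lemma~\ref{l:relative} gives
\[
\sup_{[0,T]}e\leq CS_i\sup_{[0,T]}\sqrt e.
\]
By Step 3, each $z_n$ converges locally uniformly to its zero-input counterpart. The limiting $I_n$ is strictly increasing, so each $t_n$ converges too. Since $0<t_\infty-t_n\leq C/\sigma_n$ uniformly in $i$, the burst times of these rays converge to $q$. Thus every open subinterval of $(1,\infty)$ contains a burst time.

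\emph{Step 5: conclusion.}
For $M\geq1$ let $U_M$ be the set of $t>1$ such that
\[
2^{5|j|/2}v_j(t)>2^{(\frac7{10}-\frac1M)|j|}\qquad\text{for some $j$ with }|j|\geq M.
\]
This set is open. On each special ray with burst time in $(1,\infty)$ we have $z_n(t_n)\geq\sigma_n$, so $t_n\in U_M$ for all large $n$. Hence $U_M$ is dense, and by Baire's theorem so is $\bigcap_MU_M$. For $t$ in this intersection, \eqref{e:zeta} gives
\[
\zeta_p(v(t))\leq3-\frac32p+\frac52p-\frac7{10}p=3+\frac{3p}{10}.
\]
An open interval containing $t_\infty$ also contains $[t_n,t_n+1/\sigma_n]$ for large $n$. The integral bound in Lemma~\ref{l:front} then gives the same estimate for the time-averaged exponents, increased by $\log_2\theta=\frac7{10}$.
\end{proof}

\begin{remark}
Every finite path is $K$-fast for some $K$. So Theorem~\ref{t:local} shows that in this example, as in any model with bounded coefficients, each component $v_j(t)$ converges to $u_j$ as $t\to\infty$. A solution can therefore approach the constant one and still have different exponents at arbitrarily late times.
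\end{remark}

\end{document}
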